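# Complements and minors: a sum-of-squares proof of Seppelt's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seppelt proved that if equivalence in a self-complementary logic is homomorphism indistinguishability over some graph class, then it is homomorphism indistinguishability over a minor-closed class. We give a short proof from first principles. Complementing, multiplying by a looped three-vertex path and complementing again turns the homomorphism count from a graph into a sum, without signs, of counts from its minors. The identity $a^2-2ab+b^2=(a-b)^2$ then separates the summands. The proof needs neither the linear independence of homomorphism counts nor an analysis of cancellation.

## 1. The theorem

Graphs are finite and simple unless loops are explicitly allowed. Write $\overline G$ for the complement of $G$, and $\hom(F,G)$ for the number of homomorphisms from $F$ to $G$.

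Fix a graph class $\mathcal F$. Graphs $G$ and $H$ are *homomorphism indistinguishable over $\mathcal F$*, written $G\equiv H$, if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal F$. Call a function $f$ on graphs *invariant* if $G\equiv H$ implies $f(G)=f(H)$. Roberson's *homomorphism distinguishing closure* [6] is
$$\operatorname{cl}(\mathcal F)=\{F:\ \hom(F,\cdot)\text{ is invariant}\}.$$
By definition, it contains $\mathcal F$ and has the same indistinguishability relation as $\mathcal F$.

A *logic on graphs* is a class $\mathsf L$ of sentences with an isomorphism-invariant relation $\models$ between graphs and sentences. Two graphs are *$\mathsf L$-equivalent* if they satisfy the same sentences. The logic is *self-complementary* if for every $\varphi\in\mathsf L$ there is $\overline\varphi\in\mathsf L$ such that $G\models\varphi\iff\overline G\models\overline\varphi$ for all $G$.

**Theorem 1** (Seppelt [7, Theorem 1]). *Let $\mathsf L$ be a self-complementary logic on graphs. If $\mathsf L$-equivalence is homomorphism indistinguishability over a graph class $\mathcal F$, then it is homomorphism indistinguishability over a minor-closed graph class.*

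We also prove the full characterisation behind it, which answered a question of Roberson [6, Question 8].

**Theorem 2** (Seppelt [7, Theorem 8]). *For a graph class $\mathcal F$, consider the following statements.*

*(a) $\mathcal F$ is closed under deleting and contracting edges.*

*(b) For all graphs $G$ and $H$, we have $G\equiv H$ if and only if $\overline G\equiv\overline H$.*

*(c) $\operatorname{cl}(\mathcal F)$ is minor-closed.*

*Then (a) $\Rightarrow$ (b) $\Leftrightarrow$ (c).*

The case $\mathcal F=\operatorname{cl}(\mathcal F)$ is [7, Theorem 2].

### The known proof

The only earlier proof I know is Seppelt's. Recent work builds on his closure results [5] or quotes this theorem from his paper [2]. The substantial implication is (b) $\Rightarrow$ (c), and its proof in [7] has three main parts.

1. **A signed expansion.** Inclusion–exclusion and a bijection for looped target graphs express $\hom(F,\overline G)$ as a signed sum of counts from minors of $F$ [7, Lemma 9 and Theorem 10].
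2. **Non-cancellation.** Terms are grouped by isomorphism type, and the coefficients of $F-e$ and $F/e$ are shown to be nonzero. For $F/e$, one first destroys the triangles through $e$ and then counts the edges lost in a contraction.
3. **Separation.** If a linear combination of counts from pairwise non-isomorphic graphs is invariant, then so is each count with a nonzero coefficient [7, Lemma 6]. The argument, due to Curticapean, Dell and Marx [1], takes products with all graphs up to a given order. It then applies Lovász's theorem [3] that the matrix of homomorphism counts between these graphs is invertible.

### What is new

The contribution of this note is a new proof of (b) $\Rightarrow$ (c), and hence of Theorem 1.

- Parts 1 and 2 are replaced by one fixed construction whose expansion has no signs (Lemma 4). It treats deletion and contraction together, and nothing can cancel.
- For a sum without signs, part 3 can be replaced by a one-line sum of squares (Lemma 3). No matrix is inverted, and it does not matter which summands are isomorphic.

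The remaining short steps are in substance those of [7]: deleting vertices, the converse implication, and passing to logics. They are included in full. The proof uses no external result.

## 2. The proof

### Two standard identities

Both identities below follow directly from the definitions; see [4, Chapter 5] for background.

The *categorical product* $G\times K$ has vertex set $V(G)\times V(K)$, with $(x,s)$ adjacent to $(y,t)$ when $xy\in E(G)$ and $st\in E(K)$. A map into the product is a homomorphism exactly when both coordinates are. Hence, with loops allowed,
$$\hom(F,G\times K)=\hom(F,G)\,\hom(F,K).\tag{1}$$
If $G$ is simple, then $G\times K$ is simple even when $K$ has loops.

Let $A$, $I$ and $J$ be the adjacency, identity and all-ones matrices indexed by $V(G)$. Suppose that each edge $uv$ of $F$ carries a label $\lambda_{uv}$, one of the three symbols $A,I,J$. Form $F_\lambda$ by keeping the $A$-edges, contracting the $I$-edges and deleting the $J$-edges. Parallel edges are merged, and an $A$-edge whose ends are identified becomes a loop. Then
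$$\sum_{x:V(F)\to V(G)}\ \prod_{uv\in E(F)}\lambda_{uv}(x_u,x_v)=\hom(F_\lambda,G).\tag{2}$$
Indeed, an $A$-edge requires $x_u$ and $x_v$ to be adjacent, an $I$-edge requires them to be equal, and a $J$-edge requires nothing. If $F_\lambda$ has a loop, both sides are zero.

### Separating a sum

**Lemma 3.** *Let $M_1,\dots,M_r$ be graphs, with loops and repetitions allowed. If $f=\sum_i\hom(M_i,\cdot)$ is invariant, then each $\hom(M_i,\cdot)$ is invariant.*

*Proof.* Let $G\equiv H$. By (1), $G\times G\equiv G\times H\equiv H\times H$. Using (1) again,
$$0=f(G\times G)-2f(G\times H)+f(H\times H)=\sum_{i}\bigl(\hom(M_i,G)-\hom(M_i,H)\bigr)^2 .$$
So every summand is zero. ∎

### An expansion without signs

Let $P$ be the path $1-2-3$ with a loop at each vertex. For a graph $G$, define the simple graph
$$G^*=\overline{\overline G\times P}.$$

**Lemma 4.** *For every graph $F$ there is a list of graphs $M_1,\dots,M_r$, with loops and repetitions allowed, such that*
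$$\hom(F,G^*)=\sum_i\hom(M_i,G)\qquad\text{for all graphs }G.$$
*The list contains $F-e$ and $F/e$ for every edge $e$ of $F$.*

*Proof.* Split the adjacency matrix of $G^*$ into blocks $B_{s,t}$ indexed by $s,t\in\{1,2,3\}$. The $(s,t)$-block for $\overline G\times P$ is $J-I-A$ if $|s-t|\le1$, and zero otherwise. Complementing subtracts the diagonal blocks from $J-I$ and the other blocks from $J$. Thus
$$(B_{s,t})=\begin{pmatrix}A&A+I&J\\ A+I&A&A+I\\ J&A+I&A\end{pmatrix}.$$
Writing a map $V(F)\to V(G)\times\{1,2,3\}$ as a pair $(x,c)$ gives
$$\hom(F,G^*)=\sum_{c:V(F)\to\{1,2,3\}}\ \sum_{x:V(F)\to V(G)}\ \prod_{uv\in E(F)}B_{c_u,c_v}(x_u,x_v).$$
Multiply out the factors $A+I$. By (2), we obtain one term $\hom(F_\lambda,G)$ for each colouring $c$ and each way of choosing, for every edge $uv$, a summand $\lambda_{uv}$ of its block $B_{c_u,c_v}$. These choices do not depend on $G$. Let $M_1,\dots,M_r$ be the resulting graphs $F_\lambda$.

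Now fix an edge $e=uv$. Give $u$ colour $1$, give $v$ colour $2$ or $3$, and give all other vertices colour $2$. Every edge other than $e$ has an end of colour $2$, so we may choose $A$ on it.

- If $v$ has colour $2$, choose $I$ on $e$. Then $F_\lambda=F/e$.
- If $v$ has colour $3$, choose $J$ on $e$. Then $F_\lambda=F-e$. ∎

### Proof of Theorem 2

**(b) $\Rightarrow$ (c).** By (b), then (1), then (b) again,
$$G\equiv H\ \Longrightarrow\ \overline G\equiv\overline H\ \Longrightarrow\ \overline G\times P\equiv\overline H\times P\ \Longrightarrow\ G^*\equiv H^*.$$
So for $F\in\operatorname{cl}(\mathcal F)$, the function $G\mapsto\hom(F,G^*)$ is invariant. By Lemmas 3 and 4, both $F-e$ and $F/e$ lie in $\operatorname{cl}(\mathcal F)$ for every edge $e$ of $F$.

It remains to delete a vertex $v$ of $F$. Deleting all edges of $F$ shows that $|V(G)|^{|V(F)|}$ is invariant, and hence so is $|V(G)|$. Deleting only the edges at $v$ shows that $|V(G)|\cdot\hom(F-v,G)$ is invariant. Dividing by $|V(G)|$ gives $F-v\in\operatorname{cl}(\mathcal F)$. (The graph with no vertices, if admitted, is equivalent only to itself, so it needs no division.)

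**(a) $\Rightarrow$ (b).** Let $F\in\mathcal F$. The adjacency matrix of $\overline G$ is $J-I-A$. Multiplying out and using (2),
$$\hom(F,\overline G)=\sum_{\lambda:E(F)\to\{A,I,J\}}(-1)^{|\{e\,:\,\lambda_e\ne J\}|}\hom(F_\lambda,G).$$
Each $F_\lambda$ either has a loop and contributes zero, or lies in $\mathcal F$ by (a). So $G\equiv H$ implies $\overline G\equiv\overline H$. Applying this to $\overline G$ and $\overline H$ gives the reverse implication.

**(c) $\Rightarrow$ (b).** Apply (a) $\Rightarrow$ (b) to $\operatorname{cl}(\mathcal F)$, which defines the same relation $\equiv$. ∎

### Proof of Theorem 1

If $G$ and $H$ are $\mathsf L$-equivalent, then for every $\varphi\in\mathsf L$,
$$\overline G\models\varphi\iff G\models\overline\varphi\iff H\models\overline\varphi\iff\overline H\models\varphi .$$
So $\overline G$ and $\overline H$ are $\mathsf L$-equivalent. Since complementation is an involution, $\mathcal F$ satisfies (b). By Theorem 2, $\operatorname{cl}(\mathcal F)$ is minor-closed, and its indistinguishability relation is $\mathsf L$-equivalence. ∎

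## 3. Remarks

**An example.** For $F=K_2$, summing the nine blocks gives
$$\hom(K_2,G^*)=7\hom(K_2,G)+4\hom(K_1,G)+2\hom(2K_1,G).$$
The three terms come from keeping, contracting and deleting the edge.

**Explicit witnesses.** The algebraic identity in the proof of Lemma 3 holds for arbitrary $G$ and $H$. Combined with Lemma 4, it shows that for every graph $F$, every edge $e$ of $F$ and each $M\in\{F-e,\,F/e\}$,
$$\hom\bigl(F,(G\times G)^*\bigr)-2\hom\bigl(F,(G\times H)^*\bigr)+\hom\bigl(F,(H\times H)^*\bigr)\ \ge\ \bigl(\hom(M,G)-\hom(M,H)\bigr)^2 .$$
So if $F-e$ or $F/e$ distinguishes $G$ from $H$, then $F$ distinguishes $(G\times H)^*$ from $(G\times G)^*$ or from $(H\times H)^*$. These three graphs depend on neither $F$ nor $e$.

**Related ideas.** Lemma 3 is the positive-coefficient case of [7, Lemma 6], with a different proof. The idea of separating summands by categorical products is taken from [1, 7]. In the ring of graphs studied in [2], our test expression is $(G-H)^2$. Two consecutive layers of $G^*$ form the lexicographic product of $G$ with $K_2$, and Seppelt had already linked lexicographic products to contractions through an expansion without signs [7, Theorems 15 and 16]. The third layer adds the deletion of a single edge, and the formula $G^*=\overline{\overline G\times P}$ makes the whole construction available from hypothesis (b) alone.
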